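# A short proof of the computation of the BNSR invariants of the Stein group $F_{2,3}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spahn and Zaremsky computed the invariants $\Sigma^m(F_{2,3})$ for all $m$. We prove their theorem directly from the definition of $\Sigma^m$. One element that contracts towards both endpoints handles every character in $\Sigma^\infty$. One loop around a square gives the obstruction to $\Sigma^2$. A short addition proves their conjecture for all the Stein groups $F_S^r$.

## 1. Introduction

Let $A=\mathbb Z[1/6]$ and $P=\langle 2,3\rangle\le\mathbb R_{>0}$. Let $G=F_{2,3}$ be the group of increasing piecewise linear homeomorphisms of $[0,1]$ with slopes in $P$ and finitely many breakpoints, all in $A$. It has the characters
$$\lambda(g)=\ln g'(0),\qquad \rho(g)=\ln g'(1).$$

**Theorem 1** (Spahn–Zaremsky [SZ, Theorem 3.9]). *Let $\chi\colon G\to\mathbb R$ be a nonzero character.*

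1. *If $\chi$ is not of the form $a\lambda+b\rho$ with $a,b\ge0$, then $[\chi]\in\Sigma^\infty(G)$.*
2. *Neither $[\lambda]$ nor $[\rho]$ lies in $\Sigma^1(G)$.*
3. *If $\chi=a\lambda+b\rho$ with $a,b>0$, then $[\chi]\in\Sigma^1(G)\setminus\Sigma^2(G)$.*

**Previous work.** The only earlier proof I know is that of [SZ]. It adapts the method of Bieri, Geoghegan and Kochloukova for Thompson's group $F$ [BGK].

- For part 1, it treats in turn discrete one-sided characters, general one-sided characters (in two cases), and two-sided characters. It decomposes kernels as HNN extensions and applies three transfer theorems for $\Sigma^\infty$ from [BGK] and [Me].
- For parts 2 and 3, it quotes the Bieri–Neumann–Strebel computation of $\Sigma^1$ [BNS, Theorem 8.1], Kochloukova's theorem on $\Sigma^2$ of groups without nonabelian free subgroups [Ko], and the Brin–Squier theorem [BrSq].

The method of [BGK] was later applied to the golden mean Thompson group [MNS]. For $F$ and $F_n$ there are also proofs by Morse theory on cube complexes [WZ, Za].

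**What is new.** The proof below uses none of those six theorems, no HNN extensions and no Morse theory. Part 1 becomes a single argument, because we contract at both endpoints at once. Parts 2 and 3 are read off the Cayley complex.

Apart from elementary facts about CW complexes, we use only the following result, which is also the starting point of [SZ].

**Stein's theorem** [St]. *The group $G$ is of type $\mathrm F_\infty$, and $G/[G,G]\cong\mathbb Z^4$.*

These are the facts that make all the $\Sigma^m(G)$ defined and make the character sphere a 3-sphere.

Sections 2–4 prove Theorem 1. Section 5, which is not needed for that proof, extends the argument to prove [SZ, Conjecture 4.3].

## 2. Preliminaries

Maps are composed from right to left, and groups act on the left. A *free $\Gamma$-complex* is a CW complex whose cells are freely permuted by the group $\Gamma$. Extending over one orbit of cells at a time gives the following standard fact.

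**(E)** A free $\Gamma$-complex admits an equivariant map to any contractible $\Gamma$-space, and any two such maps are equivariantly homotopic. If the domain has dimension less than $m$, an $(m-1)$-connected target suffices.

**The invariants.** Let $X$ be an $(m-1)$-connected free $G$-complex with finitely many orbits of cells. Let $h\colon X\to\mathbb R$ be a *height function*, that is, a continuous map with $h(gp)=\chi(g)+h(p)$. Then $[\chi]\in\Sigma^m(G)$ if and only if there is $d\ge0$ such that

> for all $k<m$, every map $S^k\to X^{(k)}\cap\{h\ge0\}$ is null-homotopic in $\{h\ge-d\}$.

This is the usual definition by essential connectivity, and it does not depend on $X$ or $h$ [Re]. The version with full subcomplexes used in [SZ] is equivalent, by cocompactness and cellular approximation; see also [WZ, Section 1].

**Bumps.** Take $q\in P\setminus\{1\}$, $\xi\in A\cap[0,1)$ and a small positive $\ell\in A$. There is an element of $G$ that has slope $q$ on $[\xi,\xi+\ell]$, has slope $1/q$ on $[\xi+\ell,\xi+\ell+q\ell]$, and is the identity elsewhere. Call these elements and their mirror images *bumps*.

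Every open interval contains the support of a bump. Every slope in $P$ is realized at either endpoint by an element supported arbitrarily near that endpoint. Hence $\lambda$ and $\rho$ are linearly independent, and $G=\ker\lambda\cdot\ker\rho$.

Let $M=\ker\lambda\cap\ker\rho$, the group of elements that are the identity near both endpoints. Then $G/M\cong P\times P\cong\mathbb Z^4$, so Stein's theorem gives $M=[G,G]$. Thus
$$\chi(M)=0\quad\text{for every character }\chi. \tag{1}$$

**Blocks.** Fix $q\in P$ with $q<1$. For small positive $\ell\in A$, put $\varepsilon=(1-q)\ell$. Consider the homeomorphism $[0,1]\to[\varepsilon,1-\varepsilon]$ that is the identity on $[\ell,1-\ell]$ and has slope $q$ elsewhere. It conjugates $G$ onto the subgroup of elements supported in $[\varepsilon,1-\varepsilon]$. Call these subgroups *blocks*.

The blocks are of type $\mathrm F_\infty$, they are nested, and their union is $M$. Every conjugate of a block lies in a block.

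## 3. Proof of part 1

Suppose that $\chi$ is not a nonnegative combination of $\lambda$ and $\rho$. Then there is $t\in G$ with
$$\lambda(t)<0,\qquad\rho(t)<0,\qquad\chi(t)>0. \tag{2}$$
Indeed, these inequalities define an open cone in $G/[G,G]\otimes\mathbb R$. If $\lambda,\rho,\chi$ are linearly independent, the cone is clearly nonempty. Otherwise $\chi=a\lambda+b\rho$ with, say, $a<0$, and we can take $\lambda=-1$ and $\rho$ negative and close to $0$. A nonempty open cone contains a lattice point, which gives $t$.

For small $\varepsilon$ we have $t(\varepsilon)<\varepsilon$ and $t(1-\varepsilon)>1-\varepsilon$. So $t^{-1}Bt\subseteq B$ for all sufficiently large blocks $B$.

Let $Y$ be a contractible free $G$-complex with finitely many orbits of cells in each dimension, and let $h$ be a height function on $Y$. Call $Z\subseteq Y$ *thin* if $Z\subseteq BC$ for some block $B$ and some compact $C\subseteq Y$. Finite unions of thin sets are thin. Every thin set lies in a thin subcomplex, since $C$ lies in a finite subcomplex. By (1), **$h$ is bounded on every thin set**.

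**Lemma 2.** *Let $Z$ be thin.*

*(a) For each $g\in G$, the set $\bigcup_{n\ge0}t^{-n}gt^nZ$ is thin.*

*(b) For each $k\ge0$, there is a thin set in which every map $S^k\to Z$ is null-homotopic.*

*Proof.* Let $Z\subseteq BC$.

(a) The commutator $g^{-1}t^{-1}gt$ lies in $M$. Enlarge $B$ so that it contains this commutator and $t^{-1}Bt\subseteq B$. Then $t^{-1}(gB)t\subseteq gB$, so $t^{-n}gt^n\in gB$ for all $n\ge0$. The union therefore lies in $gBC=(gBg^{-1})\,gC$, which is thin.

(b) This is the easy half of Brown's criterion [Br]. Let $E$ be a contractible free $B$-complex with finitely many orbits of cells in each dimension. By (E) there are $B$-maps $\alpha\colon Y\to E$ and $\beta\colon E\to Y$, and a $B$-homotopy $H$ from $\mathrm{id}_Y$ to $\beta\alpha$. Choose $j>k$ with $\alpha(C)\subseteq E^{(j)}$.

Any $f\colon S^k\to Z$ is homotopic to $\beta\alpha f$ within $B\cdot H(C\times[0,1])$, and $\alpha f$ is null-homotopic in $E^{(j)}$. So the thin set $B\cdot H(C\times[0,1])\cup\beta(E^{(j)})$ works. ∎

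Fix $m\ge1$ and put $X=Y^{(m)}$.

**Lemma 3.** *There is an equivariant cellular map $\varphi\colon X\to X$ with $h\circ\varphi\ge h+1$.*

*Proof.* We construct equivariant cellular maps $\varphi_n\colon X\to X$ for all $n\ge0$ at once, by induction over the skeleta, so that
$$\bigcup_{n\ge0}t^{-n}\varphi_n(\sigma)\ \text{ is thin for every cell }\sigma. \tag{3}$$
We have $t^{-n}\varphi_n(g\sigma)=(t^{-n}gt^n)\,t^{-n}\varphi_n(\sigma)$. So by Lemma 2(a) it is enough to treat one cell in each orbit and extend equivariantly.

For a representative vertex $p$, put $\varphi_n(p)=t^np$. Now let $\sigma$ be a representative $(k+1)$-cell with attaching map $f$. The image of $f$ meets only finitely many cells, so the spheres $t^{-n}\varphi_nf$ all lie in one thin set. By Lemma 2(b) they bound discs $D_n$ in one thin subcomplex. By cellular approximation we may take the discs in its $(k+1)$-skeleton. Define $\varphi_n$ on $\sigma$ to be $t^nD_n$. This achieves (3).

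Let $K$ be a finite subcomplex with $GK=X$. By (3), and since $h$ is bounded on thin sets, there is a constant $c$ such that
$$h(\varphi_n(p))-h(p)\ge n\chi(t)-c\qquad\text{for all }p\in K,\ n\ge0.$$
The left side is $G$-invariant, so the inequality holds on all of $X$. Since $\chi(t)>0$, we can take $\varphi=\varphi_n$ with $n$ large. ∎

We finish with the standard argument of Bieri and Renz [BR, Re]. By (E) there is an equivariant homotopy $X^{(m-1)}\times[0,1]\to X$ from the inclusion to $\varphi$. By cocompactness it lowers heights by at most some constant $d\ge0$.

Let $f\colon S^k\to X^{(k)}\cap\{h\ge0\}$ with $k<m$. Applying the homotopy to each $\varphi^if$ gives
$$f\simeq\varphi f\simeq\varphi^2f\simeq\cdots\quad\text{within }\{h\ge-d\}.$$
The sphere $f$ bounds a disc $D$ in $X$, and $\varphi^jD$ lies in $\{h\ge0\}$ for large $j$. So $f$ is null-homotopic in $\{h\ge-d\}$. Thus $[\chi]\in\Sigma^m(G)$ for every $m$. ∎

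**Remark.** If one is willing to quote two of the transfer theorems used in [SZ], part 1 follows at once from (2). The group $N=M\langle t\rangle$ is an ascending HNN extension of a large block $B$, with $t^{-1}Bt\subseteq B$. Since $B$ is of type $\mathrm F_\infty$ and $\chi(B)=0<\chi(t)$, we get $[\chi|_N]\in\Sigma^\infty(N)$ by [BGK, Theorem 2.1]. Since $N$ is normal and of type $\mathrm F_\infty$, with finitely generated abelian quotient, we get $[\chi]\in\Sigma^\infty(G)$ by [Me, Lemma 4.5], in the form stated in [SZ, Citation 3.4].

## 4. Proof of parts 2 and 3

Choose a finite generating set of $G$ inside $\ker\lambda\cup\ker\rho$. Choose bumps $x$ and $y$, supported in $[0,\frac12]$ and $[\frac12,1]$ respectively, with $\lambda(x)>0$ and $\rho(y)>0$. Take their supports so near the endpoints that every generator commutes with $x$ or with $y$. Add $x$, $y$ and all inverses, and call the resulting generating set $T$.

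Let $X$ be the Cayley complex of a finite presentation on $T$. Its edges join $g$ to $gs$ for $s\in T$. Take the height function $h$ to be $\chi$ on vertices and affine on edges.

### If $a,b>0$, then $[a\lambda+b\rho]\in\Sigma^1(G)$

This is the usual argument with commuting generators. The character $\chi=a\lambda+b\rho$ is positive on the commuting elements $x$ and $y$. For $g\in G$ let
$$Q(g)=\{gx^iy^j: i,j\ge0\}\cap\{\chi\ge0\}.$$
This set is nonempty, and any two of its elements can be joined in $\{h\ge0\}$ by increasing $i$ and $j$.

If $s\in T$ commutes with $z\in\{x,y\}$, then for large $n$ the edge from $gz^n$ to $gz^ns=gsz^n$ joins $Q(g)$ to $Q(gs)$. So all the sets $Q(g)$ lie in one path component of $\{h\ge0\}$. Finally, $g\in Q(g)$ whenever $\chi(g)\ge0$. ∎

### Two locally constant functions

Given $c\ge0$, choose $\delta>0$ so small that $e^c\delta<\frac12$ and every $s\in T$ is affine on $[0,e^c\delta]$ and on $[1-e^c\delta,1]$. Define $L,R\colon G\to\{0,1\}$ by
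$$L(g)=0\iff g^{-1}\text{ is affine on }[0,\delta],$$
$$R(g)=0\iff g^{-1}\text{ is affine on }[1-\delta,1].$$
This condition comes from the known computation of $\Sigma^1$; see [Str, Section 2].

**Lemma 4.** *If $\lambda\ge-c$ at both ends of an edge, then $L$ takes the same value at both ends. The same holds for $\rho$ and $R$.*

*Proof.* Let the ends be $g$ and $gs$, and suppose $L(g)=0$. Then $g^{-1}$ maps $[0,\delta]$ linearly, with slope $e^{-\lambda(g)}\le e^c$, into $[0,e^c\delta]$. There $s^{-1}$ is linear, so $L(gs)=0$. Exchanging the two ends gives the converse. The proof for $R$ is the mirror image. ∎

Choose bumps $u,v\in M$ supported in $(0,\delta)$ and $(1-\delta,1)$ respectively. They commute, and
$$(L,R)\ \text{ sends }\ 1,\ u,\ uv,\ v\ \text{ to }\ (0,0),\ (1,0),\ (1,1),\ (0,1). \tag{4}$$

### Neither $[\lambda]$ nor $[\rho]$ lies in $\Sigma^1(G)$

We have $\lambda(1)=\lambda(u)=0$. By Lemma 4 and (4), no edge path joins $1$ to $u$ within $\{\lambda\ge-c\}$. Since $c$ was arbitrary, $[\lambda]\notin\Sigma^1(G)$. The same argument with $v$ applies to $\rho$. ∎

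### If $a,b>0$, then $[a\lambda+b\rho]\notin\Sigma^2(G)$

Let $\chi=a\lambda+b\rho$ and let $d\ge0$. We find a loop in $\{h\ge0\}$ that is not null-homotopic in $\{h\ge-d\}$. Covering by two half-spaces, as we do here, is in the spirit of [BS] and [WZ].

*A map to the boundary of a square.* We have $\chi\le(a+b)\max(\lambda,\rho)$, and $X$ has finitely many orbits of cells. So there is $c\ge0$ such that each cell meeting $\{h\ge-d\}$ has $\lambda\ge-c$ at all its vertices or has $\rho\ge-c$ at all its vertices. Use this $c$ to define $L,R,u,v$. By Lemma 4, $L$ or $R$ is constant on the vertices of each such cell.

Extend $(L,R)$ to a map $\Phi\colon X\to[0,1]^2$, affinely on edges and by coning from the image of a vertex on each 2-cell. Each cell then maps into the convex hull of the images of its vertices. Hence $\Phi$ maps $\{h\ge-d\}$ into the boundary of the square.

*A loop around the square.* Let $w$ be a word in $T$ representing $u$. Since $y$ commutes with $u$, the word $y^nwy^{-n}$ labels a path $U$ from $1$ to $u$. Its vertices are the elements $y^i$ and $uy^i$ for $0\le i\le n$, and $y^nw'$ for the prefixes $w'$ of $w$. So for large $n$ we have $\rho\ge0$ and $\chi\ge0$ along $U$. In the same way, using $x$, we get a path $V$ from $1$ to $v$ along which $\lambda\ge0$ and $\chi\ge0$. Since $u,v\in M$, the translates $vU$ and $uV$ satisfy the same inequalities as $U$ and $V$.

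The paths $U$, $uV$, $vU$ reversed and $V$ reversed form a loop in $\{h\ge0\}$ through $1,u,uv,v$. By Lemma 4 and (4), $\Phi$ maps them into the bottom, right, top and left sides of the square, from corner to corner. So the image of the loop winds once around the square, and the loop is not null-homotopic in $\{h\ge-d\}$. ∎

This completes the proof of Theorem 1.

## 5. All Stein groups

Now let $P$ be any nontrivial subgroup of $\mathbb R_{>0}$, let $A\subseteq\mathbb R$ be a $\mathbb Z[P]$-submodule, and let $0<r\in A$. Define the Bieri–Strebel group $G=G([0,r];A,P)$ and its characters $\lambda,\rho$ as before, on the interval $[0,r]$.

**Theorem 5.** *If $G$ is of type $\mathrm F_\infty$, then Theorem 1 holds for $G$.*

Stein [St] proved type $\mathrm F_\infty$ when $P=\langle n_1,\dots,n_s\rangle$ and $A=\mathbb Z[1/(n_1\cdots n_s)]$, for integers $n_i>1$ and $r\ge1$. These are the groups $F_S^r$, so Theorem 5 proves [SZ, Conjecture 4.3]. No knowledge of the abelianization is needed.

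*Proof.* Replacing $A$ by $r^{-1}A$, assume $r=1$. The module $A$ is dense in $\mathbb R$, and bumps and blocks are constructed as before. The only ingredient that can fail is (1). It was used only to bound $h$ on thin sets, and a lower bound was all we needed. So it remains to prove part 1 when $\chi(M)\ne0$.

Call a set *good* if it is thin and $h$ is bounded below on it. Finite unions of good sets are good. The smallest subcomplex containing a good set is good, because a thin set lies in a skeleton of $Y$, and each skeleton is cocompact. Lemma 2(a) holds for good sets, since $\chi(t^{-n}gt^n)=\chi(g)$. We show that Lemma 2(b) also holds for good sets. Lemma 3 and the argument after it then apply with "good" in place of "thin".

Let $Z\subseteq BC$ with $h\ge c$ on $Z$. By Lemma 2(b), there is a thin set $Z'$ in which all $k$-spheres of $Z$ bound discs. We push these discs upwards with a commuting element, a standard device.

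Bumps show that $G$ fixes no point of $(0,1)$. The infimum of an orbit is a fixed point, so every orbit in $(0,1)$ has infimum $0$. Hence any element of $M$ can be conjugated to have support to the left of the supporting interval of $B$. This gives $z\in M$ that centralizes $B$ and has $\chi(z)>0$.

The group $\Gamma=\langle B,z\rangle$ lies in a block, and the map $p\mapsto zp$ of $Y$ is $\Gamma$-equivariant. By (E) there is a $\Gamma$-homotopy $H$ from the identity to this map. On $\Gamma C$ it lowers heights by at most some constant $d\ge0$. The set
$$Z''=\Gamma\cdot\bigl(H(C\times[0,1])\cup Z'\bigr)\ \cap\ \{h\ge c-d\}$$
is good.

For any $f\colon S^k\to Z$, the homotopy $H$ gives $f\simeq zf\simeq z^2f\simeq\cdots$ within $Z''$. If $D$ is a disc in $Z'$ bounded by $f$, then $z^jD$ lies in $Z''$ for large $j$. So $f$ is null-homotopic in $Z''$. ∎

## References

- **[BGK]** R. Bieri, R. Geoghegan, D. H. Kochloukova, *The Sigma invariants of Thompson's group $F$*, Groups Geom. Dyn. 4 (2010), 263–273.
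- **[BNS]** R. Bieri, W. D. Neumann, R. Strebel, *A geometric invariant of discrete groups*, Invent. Math. 90 (1987), 451–477.
- **[BR]** R. Bieri, B. Renz, *Valuations on free resolutions and higher geometric invariants of groups*, Comment. Math. Helv. 63 (1988), 464–497.
- **[BS]** R. Bieri, R. Strebel, *Valuations and finitely presented metabelian groups*, Proc. London Math. Soc. (3) 41 (1980), 439–464.
- **[BrSq]** M. G. Brin, C. C. Squier, *Groups of piecewise linear homeomorphisms of the real line*, Invent. Math. 79 (1985), 485–498.
- **[Br]** K. S. Brown, *Finiteness properties of groups*, J. Pure Appl. Algebra 44 (1987), 45–75.
- **[Ko]** D. H. Kochloukova, *Subgroups of constructible nilpotent-by-abelian groups and a generalization of a result of Bieri, Neumann and Strebel*, J. Group Theory 5 (2002), 219–231.
- **[Me]** H. Meinert, *The homological invariants for metabelian groups of finite Prüfer rank: a proof of the $\Sigma^m$-conjecture*, Proc. London Math. Soc. (3) 72 (1996), 385–424.
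- **[MNS]** L. Molyneux, B. Nucinkis, Y. Santos Rego, *The Sigma invariants for the golden mean Thompson group*, arXiv:2309.12213.
- **[Re]** B. Renz, *Geometrische Invarianten und Endlichkeitseigenschaften von Gruppen*, Dissertation, Frankfurt, 1988.
- **[SZ]** R. Spahn, M. C. B. Zaremsky, *The BNSR-invariants of the Stein group $F_{2,3}$*, J. Group Theory (2021), doi:10.1515/jgth-2020-0200. Numbering follows arXiv:2012.05000.
- **[St]** M. Stein, *Groups of piecewise linear homeomorphisms*, Trans. Amer. Math. Soc. 332 (1992), 477–514.
- **[Str]** R. Strebel, *Sigma 1 of PL-homeomorphism groups*, arXiv:1507.00135.
- **[WZ]** S. Witzel, M. C. B. Zaremsky, *The $\Sigma$-invariants of Thompson's group $F$ via Morse theory*, arXiv:1501.06682.
- **[Za]** M. C. B. Zaremsky, *On the $\Sigma$-invariants of generalized Thompson groups and Houghton groups*, arXiv:1502.02620.
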